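# Centralizers in plactic monoids: sharp stability and Levi structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(u)$ be the centralizer of a word $u$ in the plactic monoid. Sagan and Wilson conjectured that $C(u^k)$ is independent of $k$ for large $k$. We prove this with the optimal bound $k\ge\max(1,d-1)$, where $d$ is the number of distinct letters of $u$. We prove stability for the plactic monoid of every simple Lie algebra and determine the optimal uniform exponent in each type. We also describe $C(u)$ for every $u$, in all shapes sufficiently far from the walls of the dominant chamber: in each such shape it is an explicit copy of an irreducible crystal of a Levi subalgebra. As applications, we show that the number of words commuting with any given word is polynomial in the alphabet size, and we find its asymptotics in the length.

## 1. Introduction

For words over the positive integers, write $P(w)$ for the RSK insertion tableau and $\equiv$ for Knuth equivalence. Sagan and Wilson [SW] introduced

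$$C(u)=\{w: uw\equiv wu\},\qquad c_{n,m}(u)=\#\bigl(C(u)\cap[m]^n\bigr).$$

They asked for a description of $C(u)$ and for the behaviour of $c_{n,m}(u)$. Call $u$ *$K$-stable*, for a positive integer $K$, if $C(u^k)=C(u^K)$ for all $k\ge K$. They conjectured that every word is $K$-stable for some $K$ [SW, Conjecture 7.2].

### Previous results

Sagan and Wilson described $C(u)$ for $u=a^k$, $12$, $212$ and $d(d-1)\cdots1$. They proved that $c_{n,m}(u)$ is polynomial in $m$ for several of these words.

Sagan and Zhao [SZ] described $C(u)$ for words in the letters $1,2$ and showed that these words are $1$-stable. They proved that permutations of $[d]$ are $d$-stable and that the decreasing permutation is $1$-stable. They conjectured that every word whose set of letters is $[d]$ is $d$-stable.

Defant [D] settled two other conjectures of [SW], on the entries of $P(w)$ for $w\in C(u)$ and on reverse complementation. To our knowledge, both stability conjectures have remained open.

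### New results

Our first theorem proves both conjectures.

**Theorem 1.** *Let $u$ be a word with $d\ge1$ distinct letters, and put $K=\max(1,d-1)$. Then $u$ is $K$-stable. More generally, if $u^Nw\equiv wv^N$ for some words $v,w$ and some $N\ge1$, then $u^kw\equiv wv^k$ for all $k\ge K$. The word $12\cdots d$ is not $K'$-stable for any $K'<K$.*

Let $\mathfrak g$ be a complex simple Lie algebra or $\mathfrak{gl}_m$ with $m\ge2$. Let $I$ be the set of nodes of its Dynkin diagram. Write $\alpha_i$, $h_i$ and $\omega_i$ for the simple roots, simple coroots and fundamental weights, and $W$ for the Weyl group.

For a dominant weight $\lambda$, let $B(\lambda)$ be the crystal of the irreducible module $V(\lambda)$, and let $t_\lambda$ be its highest weight element. Littelmann's plactic monoid [L2] is

$$\mathrm{Pl}=\mathrm{Pl}(\mathfrak g)=\bigsqcup_\lambda B(\lambda).$$

The product $xy$ is the image of $x\otimes y$ under the isomorphism from its connected component to some $B(\lambda)$. For $x\in B(\lambda)$, call $\operatorname{sh}x=\lambda$ the *shape* of $x$.

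For $\mathfrak{gl}_m$ we take $\omega_i=(1^i,0^{m-i})$. The elements whose shapes are partitions form the classical plactic monoid on $[m]$ [LS; BS, Chapter 8]. There $t_\lambda$ is the tableau whose $i$th row contains only $i$'s.

Let $\mathsf h$ be the Coxeter number and $w_\circ$ the longest element of $W$. Define $i^*$ by $\alpha_{i^*}=-w_\circ\alpha_i$. Put

$$\kappa=\kappa(\mathfrak g)=\tfrac12\Bigl(\mathsf h+\max_{i\in I}\operatorname{dist}(i,i^*)\Bigr),$$

where distance is measured in the Dynkin diagram. The values are:

| Type | $A_r,B_r,C_r$ | $D_r$, $r$ even | $D_r$, $r$ odd | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $\kappa$ | $r$ | $r-1$ | $r$ | $8$ | $9$ | $15$ | $6$ | $3$ |

**Theorem 2.** *If $u^Nw=wv^N$ in $\mathrm{Pl}(\mathfrak g)$ for some $N\ge1$, then $u^kw=wv^k$ for all $k\ge\kappa$. In particular every element is $\kappa$-stable, and $\kappa$ is the least positive integer with this property.*

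The group $W$ acts on each $B(\lambda)$ by the Lascoux–Schützenberger–Kashiwara action [LS, K2]. This action is not multiplicative in general, but it is multiplicative on commuting pairs.

**Theorem 3.** *If $uw=wu$, then $\sigma(u)\sigma(w)=\sigma(uw)=\sigma(w)\sigma(u)$ for every $\sigma\in W$. Moreover, the weights of $u$ and $w$ lie in a common closed Weyl chamber.*

Thus $C(\sigma u)=\sigma C(u)$, so it suffices to describe $C(u)$ when $u$ has dominant weight.

For $J\subseteq I$, let $B_J(\nu)\subseteq B(\nu)$ be the set generated from $t_\nu$ by the lowering operators $f_j$ with $j\in J$. It is the crystal of the irreducible module of highest weight $\nu$ for the Levi subalgebra associated with $J$. For dominant $\gamma$, put $\|\gamma\|=\max_\alpha\langle\gamma,\alpha^\vee\rangle$, where $\alpha$ runs over all roots. For $\mathfrak{gl}_m$ this is $\gamma_1-\gamma_m$.

**Theorem 4.** *Let $u\in\mathrm{Pl}(\mathfrak g)$ have dominant weight $\mu$. Take $K=\kappa$, or take $K=\max(1,d-1)$ if $u$ is a word with $d$ distinct letters. Put*

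$$J=\{i:h_i(\mu)=0\},\qquad \eta=\sum_i\varepsilon_i(u)\omega_i,\qquad \gamma=\operatorname{sh}(u^K).$$

*Then $u^K=t_\eta y$ for a unique $y\in\mathrm{Pl}$, and the following hold.*

*(a) For every dominant $\nu$, the map $z\mapsto t_\eta zy$ injects $B_J(\nu)$ into $C(u)\cap B(\nu+\gamma)$.*

*(b) If $h_i(\lambda)\ge2\|\gamma\|$ for all $i$, then for every $k\ge1$,*

$$C(u^k)\cap B(\lambda)=t_\eta\,B_J(\lambda-\gamma)\,y.$$

This parallels the fact that the centralizer of a semisimple element of $\mathfrak g$ is a Levi subalgebra.

For example, take $u=123$ in $\mathfrak{gl}_3$. Then $u^2\equiv211\cdot323$ and $\gamma=(4,2,0)$. Among shapes with $\lambda_1-\lambda_2\ge8$ and $\lambda_2-\lambda_3\ge8$, the tableaux commuting with $123$ are exactly those of the form $P(211\,z\,323)$ with $z\in[3]^*$. At the other extreme, if $\mu$ is regular, then each shape in (b) contains exactly one element of $C(u)$.

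**Theorem 5.** *Let $u$ be any word with $d\ge1$ distinct letters.*

*(a) For fixed $n>d$, the function $c_{n,m}(u)$ is polynomial in $m$ for $m\ge\max u$. It has degree $n-d$ and leading coefficient $1/(n-d)!$.*

*(b) Fix $m\ge\max u$. Let $\mu_1\ge\dots\ge\mu_m$ be the multiplicities in $u$ of the letters of $[m]$, sorted, and let $p$ be the number of pairs $i<j$ with $\mu_i\ne\mu_j$. Then*

$$c_{n,m}(u)\sim A\,m^n\,n^{-p/2}\qquad(n\to\infty).$$

*The constant $A>0$ is given by (8.3). It depends only on $m$ and on which $\mu_i$ are equal.*

We do not list all elements of $C(u)$ in shapes near the walls, and we do not address the log-concavity conjectures of [SW, SZ].

## 2. Crystals

### Conventions and quoted facts

We follow [BS]. The crystal operators are $e_i,f_i$, and the string lengths satisfy $\varphi_i(x)-\varepsilon_i(x)=h_i(\operatorname{wt}x)$. On $B(\gamma)$ we have $\varepsilon_i\le\|\gamma\|$. If $q=h_i(\operatorname{wt}x)$, then $s_ix=f_i^qx$ for $q\ge0$, and $s_ix=e_i^{-q}x$ for $q\le0$.

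Tensor products obey the *signature rule*. Replace each factor $x$ by $+^{\varphi_i(x)}-^{\varepsilon_i(x)}$ and repeatedly cancel adjacent pairs $-+$. Then $e_i$ acts at the leftmost surviving $-$, and $f_i$ acts at the rightmost surviving $+$. In particular, $e_i$ acts on the left factor of $x\otimes y$ exactly when $\varepsilon_i(x)>\varphi_i(y)$.

We say that $x'$ is *above* $x$ if it is obtained from $x$ by a possibly empty sequence of operators $e_i$. The *top* of $x$ is the unique highest weight element above it. The signature rule gives two facts that we use throughout.

**(T1)** We have $e_i(t_\mu\otimes x)=t_\mu\otimes e_ix$. Hence $t_\mu t_\nu=t_{\mu+\nu}$, left multiplication by $t_\mu$ is injective, and

$$\operatorname{sh}(t_\mu x)=\mu+\operatorname{sh}x,\qquad \varepsilon_i(t_\mu x)=\varepsilon_i(x),\qquad \varphi_i(t_\mu x)=h_i(\mu)+\varphi_i(x).$$

**(T2)** The element $x\otimes y$ is highest weight if and only if $y=t_\nu$ for some $\nu$ and $\varepsilon_i(x)\le h_i(\nu)$ for all $i$. In that case $xy=t_{\operatorname{wt}x+\nu}$.

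Section 4 uses two more standard results. Let $(W,*)$ be the $0$-Hecke monoid, presented by the braid relations and $s_i*s_i=s_i$. Thus $x*s_i$ is the longer of $x$ and $xs_i$, and similarly on the left.

**(H)** Put $E_ix=e_i^{\varepsilon_i(x)}x$. The composite of the $E_i$ along any reduced word for $w_\circ$ sends each element to its top [K1, L3]. Applied to Levi subalgebras of rank two, this shows that the idempotents $E_i$ satisfy the braid relations. So they define an action of $(W,*)$.

**(P)** In Littelmann's path model [L1], an element $x$ is a piecewise linear path from $0$ to $\operatorname{wt}x$, parametrized by $[0,1]$. With our convention, $x_n\otimes\dots\otimes x_1$ is the concatenation that traverses $x_j$ during $[j-1,j]$. Suppose $e_i\pi\ne0$, and let $\tau$ be the first time at which $h_i(\pi(s))$ attains its minimum. Then $(e_i\pi)(s)=\pi(s)+\alpha_i$ for all $s\ge\tau$.

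For a word, the path in (P) joins the contents of its successive suffixes.

### Two lemmas

Write $Q_J^+=\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$ and $Q^+=Q_I^+$. Define

$$\beta(x)=\operatorname{sh}x-\operatorname{wt}x,\qquad \delta(x,y)=\beta(xy)-\beta(y).$$

By (T1), $\beta(t_\mu x)=\beta(x)$. By (T2), the top of $x\otimes y$ is $x'\otimes t_{\operatorname{sh}y}$ for some $x'$ above $x$. Therefore

$$\delta(x,y)=\operatorname{wt}x'-\operatorname{wt}x\in Q^+ .$$

So in any raising sequence from $x\otimes y$ to its top, $\delta(x,y)$ is the sum of the roots $\alpha_i$ over the steps that act on the left factor.

**Lemma 2.1.** *Let $\eta=\sum_i\varepsilon_i(x)\omega_i$. Then $\delta(x,y)=0$ if and only if $y\in t_\eta\mathrm{Pl}$. If this holds and $\mu=\operatorname{wt}x$ is dominant, then $xy=t_\mu y$.*

*Proof.* We have $\delta(x,y)=0$ exactly when no raising sequence starting at $x\otimes y$ ever acts on the left factor. By the signature rule, this is equivalent to

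$$\varphi_i(y')\ge h_i(\eta)\quad\text{for all } i \text{ and all } y' \text{ above } y. \tag{2.1}$$

By (T1), every $y\in t_\eta\mathrm{Pl}$ satisfies (2.1).

Conversely, assume (2.1). Applied to the top of $y$, it shows that $\operatorname{sh}y-\eta$ is dominant. So the top lies in $t_\eta\mathrm{Pl}$. Now descend from the top to $y$. Suppose $y'=f_i(t_\eta z)$ is above $y$. Then

$$h_i(\eta)+\varphi_i(z)=\varphi_i(y')+1>h_i(\eta).$$

Hence $f_iz\ne0$ and $y'=t_\eta f_iz$. By induction, $y\in t_\eta\mathrm{Pl}$.

The last assertion holds because $xt_\eta=t_{\mu+\eta}$, by (T2). ∎

**Lemma 2.2.** *Let $\mu$ be dominant and $J=\{i:h_i(\mu)=0\}$.*

*(a) If $N\ge\|\operatorname{sh}x\|$, then $\delta(x,t_{N\mu}y)\in Q_J^+$.*

*(b) If $\delta(x,y)\in Q_J^+$, then $x\,t_{N\mu}\,y=t_{N\mu}\,xy$ for all $N\ge0$.*

*(c) $C(t_\mu)=\{z:\beta(z)\in Q_J^+\}=\bigsqcup_\nu B_J(\nu)$.*

*Proof.* Write $t=t_{N\mu}$.

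(a) Every element above $x\otimes ty$ has the form $x'\otimes ty'$. For $i\notin J$ we have $\varphi_i(ty')\ge N\ge\varepsilon_i(x')$. So $e_i$ never acts on the left factor.

(b) Take a raising sequence from $x\otimes y$ to its top, passing through the elements $x_s\otimes y_s$. We claim that the same sequence takes $x\otimes ty$ through the elements $x_s\otimes ty_s$.

A step $e_i$ that acts on the left has $i\in J$. Then $\varphi_i(ty_s)=\varphi_i(y_s)$, so it still acts on the left. A step that acts on the right still does so, because $\varphi_i(ty_s)\ge\varphi_i(y_s)$. Together with (T1), this proves the claim.

The final element is highest weight by (T2). So the sequence takes $xty$ to $t_{N\mu+\operatorname{sh}(xy)}$. By (T1), it takes $txy$ to the same element. Reversing the sequence gives $xty=txy$.

(c) If $\beta(z)\in Q_J^+$, apply (b) with $x=z$ and $y=1$. If $z$ commutes with $t_\mu$, then $\beta(z)=\beta(tz)=\beta(zt)=\delta(z,t)$. By (a), this lies in $Q_J^+$ for large $N$. ∎

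## 3. Weyl symmetry

**Lemma 3.1.** *Suppose $u^Nw=wv^N$ for some $N\ge1$, and $h_i(\operatorname{wt}u)=-q<0$. Put $p=\max(0,\varepsilon_i(w)-\varphi_i(v))$ and $w'=e_i^pw$. Then for every $k\ge1$,*

$$e_i^{kq+p}(u^kw)=(s_iu)^kw',\qquad e_i^{kq+p}(wv^k)=w'(s_iv)^k .$$

*If $u=v$, then $h_i(\operatorname{wt}w)=-p$, so $w'=s_iw$.*

*Proof.* The elements $u$ and $v$ have the same weight. So the $i$-signatures have the form

$$u:\ +^a-^{a+q},\qquad v:\ +^b-^{b+q},\qquad w:\ +^c-^{c'}.$$

Applying $\varphi_i$ to $u^Nw=wv^N$ gives $\max(a,c-Nq)=c+\max(0,b-c')$. The right side exceeds $c-Nq$, so

$$a=c+\max(0,b-c'). \tag{3.1}$$

Thus $a\ge c$, with equality if $p=\max(0,c'-b)$ is positive.

In $u^{\otimes k}\otimes w$, the numbers of surviving minus signs in the successive factors are

$$q,\ \dots,\ q,\ q+a-c,\ c'.$$

In $w\otimes v^{\otimes k}$ they are

$$p,\ q,\ \dots,\ q,\ q+b.$$

In both cases the first $kq+p$ surviving minus signs consist of $q$ in each copy of $u$ or $v$, and $p$ in $w$. This gives the two formulas.

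If $u=v$, then $a=b$, and (3.1) says $c=\min(a,c')$. Hence $c'-c=p$. ∎

**Proof of Theorem 3.** It suffices to treat $\sigma=s_i$. If $h_i$ vanishes on both weights, then $s_i$ fixes $u$, $w$ and $uw$. Otherwise, by symmetry, assume $h_i(\operatorname{wt}u)\ne0$.

If $h_i(\operatorname{wt}u)<0$, apply Lemma 3.1 with $u=v$ and $k=N=1$. Here $e_i^{q+p}(uw)=s_i(uw)$, so the result follows. If $h_i(\operatorname{wt}u)>0$, use the mirror image of that lemma. It holds because the signature rule is unchanged when we reverse the factors and interchange $+$ with $-$ and $e_i$ with $f_i$.

For the last assertion, act by $W$ so that $\operatorname{wt}u+\operatorname{wt}w$ is dominant. If $h_i(\operatorname{wt}u)<0$, then Lemma 3.1 gives $h_i(\operatorname{wt}w)\le0$, a contradiction. So $\operatorname{wt}u$ is dominant, and by symmetry so is $\operatorname{wt}w$. ∎

## 4. Powers

A *Coxeter word* $\mathbf c$ contains each simple reflection exactly once. Write $\mathbf c^{*k}$ for the product of the word $\mathbf c^k$ in $(W,*)$. The next lemma rests on the known structure of the $\mathbf c$-sorting word of $w_\circ$; see [CLS]. We include a proof.

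**Lemma 4.1.** *(a) Every Coxeter word satisfies $\mathbf c^{*\kappa}=w_\circ$.*

*(b) If $\kappa\ge2$, there are $\mathbf c$ and $j$ with $\mathbf c^{*(\kappa-1)}*s_j\ne s_j*\mathbf c^{*(\kappa-1)}$.*

*Proof.* Let $\xi:I\to\mathbb Z$ satisfy $|\xi_i-\xi_j|=1$ for adjacent $i,j$. Inspection of the Dynkin diagrams shows that $\operatorname{dist}(i,i^*)$ is less than $\mathsf h$ and has the same parity as $\mathsf h$. So

$$n_i=\tfrac12(\mathsf h+\xi_{i^*}-\xi_i)$$

is an integer between $1$ and $\kappa$. Put

$$R_\xi=\{(i,p): i\in I,\ p=\xi_i,\ \xi_i+2,\ \dots,\ \xi_{i^*}+\mathsf h-2\}.$$

Read $(i,p)$ as $s_i$, in order of increasing $p$. This gives a word, defined up to commutation moves, in which $s_i$ occurs $n_i$ times.

*This word is a reduced word for $w_\circ$.* If $\xi$ takes at most two values, the word alternates between the two colour classes of the diagram and has $\mathsf h$ blocks. This is the classical bipartite reduced word for $w_\circ$ [Bo, Chapter V, §6, Exercise 2].

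Any $\xi$ can be brought to that form by repeatedly adding $2$ to a minimum value $\xi_i$. Such a move deletes $(i,\xi_i)$ from the front of the word and adds $(i^*,\xi_i+\mathsf h)$. The new letter can be commuted to the end, because letters adjacent to $i^*$ have labels at most $\xi_i+\mathsf h-1$. Since $s_iw_\circ s_{i^*}=w_\circ$, the old word is a reduced word for $w_\circ$ if and only if the new one is. This proves the claim.

(a) The diagram is a tree. So, given $\mathbf c$, we can choose $\xi$ with $\xi_j=\xi_i+1$ whenever $i,j$ are adjacent and $s_i$ precedes $s_j$. Label the successive occurrences of $s_i$ in $\mathbf c^\kappa$ by $(i,\xi_i),(i,\xi_i+2),\dots$. Letters with equal or adjacent indices then occur in increasing order of label. All of $R_\xi$ occurs, since $n_i\le\kappa$.

Suppose $(i,p)\in R_\xi$, and $(j,q)$ is an earlier letter with $j$ adjacent to $i$. Then

$$q\le\xi_{i^*}+\mathsf h-3\le\xi_{j^*}+\mathsf h-2,$$

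so $(j,q)\in R_\xi$. Hence commutation moves bring $R_\xi$ to the front of $\mathbf c^\kappa$, which proves (a).

(b) Compute the $*$-product of $\mathbf c^\kappa$ from left to right. Whether a given letter increases the length is unaffected by commutation moves. So the letters that increase the length are exactly the first $n_i$ occurrences of each $s_i$.

Choose $i_0$ maximizing $\operatorname{dist}(i_0,i_0^*)$. Put $\xi_i=\operatorname{dist}(i_0,i)$, and order $\mathbf c$ by increasing $\xi$. Then $S=\{i:n_i=\kappa\}$ is nonempty. Let $x=\mathbf c^{*(\kappa-1)}$, and let $g$ be the product of the subword of $\mathbf c$ on $S$. Then $xg=w_\circ$, and the lengths add. If $s_j$ is the first letter of this subword, then $x*s_j\ne x$.

It remains to show that $s_j*x=x$. Suppose not. Since $x=w_\circ g^{-1}$ and $s_jx=w_\circ(gs_{j^*})^{-1}$, the reflection $s_{j^*}$ is then a right descent of $g$. So $j^*\in S$, and $2\kappa=n_j+n_{j^*}=\mathsf h$. This forces $i^*=i$ for all $i$, and $S=I$. Thus $s_j$ is both a left and a right descent of the Coxeter element $g$, so $j$ has no neighbours. The rank is then one, contradicting $\kappa\ge2$. ∎

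**Proposition 4.2.** *If $u$ has dominant weight $\mu$, then*

$$u^{k+1}=t_\mu u^k \tag{4.1}$$

*for all $k\ge\kappa$. If $u$ is also a word with $d$ distinct letters, then (4.1) holds for all $k\ge\max(1,d-1)$.*

Through the symmetry of RSK, the type $A$ case is essentially the tableau stabilization theorem of Ahlbach, David, Oh and Wu [ADOW], which improved a bound of Ahlbach [A]. Our proof works in all types. It views the operators $E_i$ as transformations of paths, as in [BBO].

*Proof.* Let $\pi$ be the path of $u^{\otimes(k+1)}$, defined on $[0,k+1]$. Then $\pi(s+1)=\pi(s)+\mu$. For each $i$, choose $\tau_i\in[0,1]$ minimizing $h_i(\pi(s))$ on $[0,1]$. Since $h_i(\mu)\ge0$, for each integer $0\le j\le k$ we have

$$h_i(\pi(s))\ge h_i(\pi(j+\tau_i))\qquad\text{for all } s\ge j. \tag{4.2}$$

Order $I=\{i_1,\dots,i_r\}$ so that $\tau_{i_1}\le\dots\le\tau_{i_r}$. Apply $E_{i_1},\dots,E_{i_r}$ in this order, for a total of $k$ rounds. To the application of $E_i$ in round $j+1$, assign the time $\theta=j+\tau_i$. These times increase weakly and are at most $k$.

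We claim that after the application with time $\theta$, the current path differs from $\pi$ by a constant on $[\theta,k+1]$. By induction, this is true of the path $\pi'$ just before that application. By (4.2), $h_i(\pi'(s))$ then first attains its minimum at a time at most $\theta$. By (P), $e_i\pi'$, if nonzero, also differs from $\pi$ by a constant on $[\theta,k+1]$. Repeating this for each $e_i$ in $E_i$ proves the claim.

The final path therefore has increment $\mu$ on $[k,k+1]$. So no raising operator has acted on the leftmost tensor factor. By (H) and Lemma 4.1(a), the final element is highest weight. Hence $\delta(u,u^k)=0$, and Lemma 2.1 gives (4.1).

A word with dominant content and $d$ distinct letters lies in $[d]^*$. If $d\ge2$, apply the result to $\mathfrak{gl}_d$, where $\kappa=d-1$. Identity (4.1) is then a Knuth equivalence, so it holds over every larger alphabet. If $d=1$, then $u=t_\mu$. ∎

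## 5. Stability

**Proposition 5.1.** *Let $u,v$ have the same dominant weight $\mu$, and suppose both satisfy (4.1) for a given $k\ge1$. If $u^Nw=wv^N$ for some $N\ge1$, then $u^kw=wv^k$.*

*Proof.* The hypothesis persists when $N$ is replaced by a multiple. So assume $N\ge k$ and $N\ge\|\operatorname{sh}w\|$. By (4.1), we have $u^{k+j}=t_{j\mu}u^k$ and $v^{k+j}=t_{j\mu}v^k$ for all $j\ge0$. Hence

$$u^N\,wv^k=wv^{N+k}=w\,t_{N\mu}v^k.$$

Apply $\beta$ and subtract $\beta(v^k)=\beta(t_{N\mu}v^k)$. This gives

$$\delta(u^N,wv^k)+\delta(w,v^k)=\delta(w,t_{N\mu}v^k).$$

Let $J=\{i:h_i(\mu)=0\}$. The right side lies in $Q_J^+$ by Lemma 2.2(a). Both terms on the left lie in $Q^+$, so $\delta(w,v^k)\in Q_J^+$. Lemma 2.2(b) now gives

$$t_{(N-k)\mu}\,wv^k=w\,t_{(N-k)\mu}v^k=wv^N=u^Nw=t_{(N-k)\mu}\,u^kw.$$

Cancel $t_{(N-k)\mu}$ using (T1). ∎

**Proof of Theorems 1 and 2, apart from sharpness.** For Theorem 1, work in a $\mathfrak{gl}_m$ with $m$ at least as large as every letter of $u,v,w$.

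Suppose $u^Nw=wv^N$. If $h_i(\operatorname{wt}u)<0$, replace $(u,v,w)$ by the triple $(s_iu,s_iv,w')$ of Lemma 3.1. By that lemma, the set of $k\ge1$ satisfying $u^kw=wv^k$ is unchanged. For words, the number of distinct letters of $u$ is also unchanged.

After finitely many such steps, the common weight of $u$ and $v$ is dominant. Propositions 4.2 and 5.1 then give $u^kw=wv^k$ for all $k$ in the stated range. Taking $v=u$ shows that $C(u^k)=\bigcup_{N\ge1}C(u^N)$ for all such $k$. ∎

## 6. The structure of the centralizer

We prove Theorem 4, using its notation. By Proposition 4.2, $u^{K+1}=t_\mu u^K$, so $\delta(u,u^K)=0$. Lemma 2.1 and (T1) give a unique $y$ with $u^K=t_\eta y$. We have

$$ut_\eta=t_\eta t_\mu,\qquad yu=t_\mu y,\qquad yt_\eta=t_{K\mu}. \tag{6.1}$$

The first identity is (T2). The other two follow by cancelling $t_\eta$ on the left in $u^Ku=t_\mu u^K$ and in $u^Kt_\eta=t_\eta t_{K\mu}$.

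For $j\in J$, the $j$-signature of $u$ is $+^a-^a$ with $a=h_j(\eta)$. The same is then true of $u^K$. By (T1),

$$\varphi_j(y)=0,\qquad \varepsilon_j(y)=\varepsilon_j(u)\qquad(j\in J). \tag{6.2}$$

**Proof of (a).** Let $z\in B_J(\nu)$ and put $\Phi(z)=t_\eta zy$. By Lemma 2.2(c), $z$ commutes with $t_\mu$. So (6.1) gives

$$u\,\Phi(z)=t_\eta t_\mu zy=t_\eta zt_\mu y=\Phi(z)\,u.$$

Also $\Phi(z)t_\eta=t_{\eta+K\mu}z$, so $\Phi$ is injective.

Take a sequence of operators $e_j$, with $j\in J$, raising $z$ to $t_\nu$. By (6.2), it raises $t_\eta\otimes z\otimes y$ to $t_\eta\otimes t_\nu\otimes y$. Thus $\Phi(z)$ has the same shape as $t_\nu u^K$, namely $\nu+\gamma$. ∎

**Proof of (b).** Section 5 gives $C(u)\subseteq C(u^k)\subseteq C(u^K)$ for every $k\ge1$. The weight $\lambda-\gamma$ is dominant. By (a), it therefore suffices to show that each $w\in C(u^K)\cap B(\lambda)$ lies in $\Phi(B_J(\lambda-\gamma))$.

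*Step 1: $w\in t_\eta\mathrm{Pl}$.* We have $u\cdot wu^K=u^{K+1}w=t_\mu\,wu^K$, so $\delta(u,wu^K)=0$. Hence the top of $u\otimes w\otimes u^K$ has the form $u\otimes w'\otimes t_\gamma$. Here $u\otimes w'$ is above $u\otimes w$, and $w'\in X_\lambda$, where

$$X_\nu=\{x\in B(\nu):\varepsilon_i(x)\le h_i(\gamma)\text{ for all }i\}.$$

By (T2), $|X_\nu|$ is the number of irreducible summands of $V(\nu)\otimes V(\gamma)$. Exchanging the two modules gives

$$|X_\nu|=\#\{x\in B(\gamma):\varepsilon_i(x)\le h_i(\nu)\text{ for all }i\}.$$

This equals $|B(\gamma)|$ whenever $h_i(\nu)\ge\|\gamma\|$ for all $i$.

Now $h_i(\eta)=\varepsilon_i(u)\le\varepsilon_i(u^K)\le\|\gamma\|$. So the hypothesis on $\lambda$ gives $|X_{\lambda-\eta}|=|X_\lambda|$. By (T1), left multiplication by $t_\eta$ injects $X_{\lambda-\eta}$ into $X_\lambda$. It is therefore a bijection, and $w'\in t_\eta\mathrm{Pl}$.

By Lemma 2.1, the top of $u\otimes w'$ has left factor $u$. This is also the top of $u\otimes w$, so $\delta(u,w)=0$. Applying Lemma 2.1 again gives $w=t_\eta x$ for some $x$.

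*Step 2: the factorization.* By (6.1), $wu^K=u^Kw=t_{K\mu}w$. Cancelling $t_\eta$ gives $xu^K=t_{K\mu}x$. Put $z'=xt_\eta$, so that $z'y=t_{K\mu}x$. Then

$$z't_{K\mu}=z'yt_\eta=t_{K\mu}z',\qquad t_\eta z'y=t_{K\mu}w.$$

The first identity and Lemma 2.2(c) show that $z'\in B_J(\nu)$ for some $\nu$. The second identity and part (a) give $\nu=K\mu+\lambda-\gamma$.

For $j\in J$, the element $t_{K\mu}$ has empty $j$-signature. Hence $B_J(\nu)=t_{K\mu}B_J(\lambda-\gamma)$. Write $z'=t_{K\mu}z$ with $z\in B_J(\lambda-\gamma)$. Then $t_{K\mu}\Phi(z)=t_{K\mu}w$, so $w=\Phi(z)$. ∎

## 7. Sharpness

**Lemma 7.1.** *Suppose that $h_i(\operatorname{wt}u)=h_i(\operatorname{wt}w)=0$ and $\varepsilon_i(w)\le\varepsilon_i(u)$ for all $i$. Then $w\in C(u^\kappa)$.*

*Proof.* Write $u^\kappa=t_\eta y$ as in Section 6, now with $J=I$, and put $\nu=\operatorname{wt}w$. By (T2), $wt_\eta=t_\eta t_\nu$.

By (6.2), $\varphi_i(y)=0$ and $\varphi_i(w)=\varepsilon_i(w)\le\varepsilon_i(y)$ for all $i$. So $yw$ and $t_\nu y$ are lowest weight elements. They have the same weight, so they are equal. Thus $wt_\eta y=t_\eta t_\nu y=t_\eta yw$. ∎

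**Sharpness in Theorem 1.** There is nothing to prove for $d\le2$. For $d\ge3$, let $u=12\cdots d$ and $w=d\,12\cdots(d-1)$. The case $d=4$ of this example appears in [SZ]. Lemma 7.1 for $\mathfrak{gl}_d$ gives $w\in C(u^{d-1})$.

Let $1\le k\le d-2$. The word $wu^k$ contains the strictly decreasing subsequence $d,d-1,\dots,d-k-1$, of length $k+2$. The word $u^kw$ is a concatenation of $k+1$ weakly increasing words, so it has no strictly decreasing subsequence of that length. By Schensted's theorem, the two tableaux have different numbers of rows. Hence $w\notin C(u^k)$. ∎

**Sharpness in Theorem 2.** The preceding example handles $\mathfrak{gl}_m$. So assume that $\mathfrak g$ is simple and $\kappa\ge2$. We construct a submonoid of $\mathrm{Pl}$ that maps onto $(W,*)$.

Put $M=4\mathsf h$ and $\rho=\sum_i\omega_i$. Let $b_i$ be the lowest weight element of weight $-M\omega_i$, and put $z_i=t_{M\omega_i}b_i$. Then $\operatorname{wt}z_i=0$. The $i$-signature of $z_i$ is $+^M-^M$, and its other signatures are empty. So every product $z$ of these elements has $\varepsilon_i(z)\le M$ for all $i$.

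For $x\in W$ we have $|h_j(x\rho)|<\mathsf h$, so $M\rho-x\rho$ is dominant. We claim that for every such product $z$,

$$\operatorname{sh}\bigl(z\,z_i\,t_{M\rho-x\rho}\bigr)=\operatorname{sh}\bigl(z\,t_{M\rho-(s_i*x)\rho}\bigr). \tag{7.1}$$

Put $p=\max(0,h_i(x\rho))$, so that $(s_i*x)\rho=x\rho-p\alpha_i$. In the $i$-signature of $z\otimes z_i\otimes t_{M\rho-x\rho}$, exactly $p$ minus signs survive, all in $z_i$. So $e_i^p$ changes only the middle factor, into $e_i^pz_i=t_{M\omega_i}e_i^pb_i$.

For $j\ne i$ we have $f_je_i^pb_i=0$, because $p\alpha_i-\alpha_j\notin Q^+$. Therefore

$$\varepsilon_j(e_i^pz_i)=-p\,h_j(\alpha_i)\le3p\le M-h_j(x\rho).$$

Also $\varepsilon_i(e_i^pz_i)=M-p\le M-h_i(x\rho)$. By (T2),

$$(e_i^pz_i)\,t_{M\rho-x\rho}=t_{M\rho-(s_i*x)\rho}.$$

Crystal operators preserve shape, so (7.1) follows.

Iterating (7.1) from $x=1$ gives

$$\operatorname{sh}\bigl(z_{i_1}\cdots z_{i_l}\,t_{(M-1)\rho}\bigr)=M\rho-(s_{i_1}*\dots*s_{i_l})\rho.$$

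Since $\rho$ is regular, the element $z_{i_1}\cdots z_{i_l}$ determines $s_{i_1}*\dots*s_{i_l}$.

Take $\mathbf c=s_{i_1}\cdots s_{i_r}$ and $j$ from Lemma 4.1(b), and put $u=z_{i_1}\cdots z_{i_r}$. Then $u^{\kappa-1}z_j\ne z_ju^{\kappa-1}$. On the other hand, $\varepsilon_i(u)=M$ for all $i$, so $z_j\in C(u^\kappa)$ by Lemma 7.1. Hence $C(u^{\kappa-1})\ne C(u^\kappa)$. ∎

## 8. Enumeration

We prove Theorem 5. Let $g(\lambda)$ count the tableaux of shape $\lambda$ with entries in $[m]$ that commute with $u$. Let $f^\lambda$ count the standard tableaux of shape $\lambda$. By RSK,

$$c_{n,m}(u)=\sum_{\lambda\vdash n}f^\lambda g(\lambda).$$

The Weyl group action preserves shapes. By Theorem 3, we may therefore assume that $u$ has dominant content $\mu$, so its set of letters is $[d]$. This reduction uses only the $s_i$ with $i<\max u$, so it does not depend on $m$.

**Proof of (a).** We claim that $w\in C(u)$ if and only if both of the following hold:

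1. The first $d$ rows of $P(w)$ have entries at most $d$.
2. The restriction of $w$ to the letters in $[d]$ commutes with $u$.

Recall that restriction to an interval of letters preserves Knuth equivalence. So condition 2 is necessary.

Sagan and Wilson proved condition 1 for every $w$ commuting with a word that has maximum $d$ and contains the subsequence $d,d-1,\dots,1$ [SW, Lemma 3.3]. Since $u^d$ is such a word and $C(u)\subseteq C(u^d)$, condition 1 is necessary too.

Conversely, assume both conditions. The shapes of $P(uw)$ and $P(wu)$ contain the shape of $P(w)$. Cells below row $d$ can hold only letters greater than $d$, and $u$ contributes no such letters. So in both tableaux, the letters greater than $d$ fill exactly the rows below row $d$. A tableau with this property is determined by the Knuth classes of its restrictions to the letters at most $d$ and to the letters greater than $d$. These classes agree for $uw$ and $wu$, which proves the claim.

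It follows that

$$g(\lambda)=g_0(\lambda_1,\dots,\lambda_d)\;s_{(\lambda_{d+1},\lambda_{d+2},\dots)}(1^{m-d}),$$

where $g_0$ does not depend on $m$. The Schur function factor is a polynomial in $m$ of degree $\lambda_{d+1}+\lambda_{d+2}+\cdots$. For $n>d$, this degree is less than $n-d$ unless $\lambda=(1^n)$.

The column $d\cdots21$ is central among words on $[d]$, by Lemma 2.2(c). So $\lambda=(1^n)$ contributes $\binom{m-d}{n-d}$. This gives the stated degree and leading coefficient. ∎

**Proof of (b).** The case $m=1$ is trivial, so let $m\ge2$ and put $D=\binom m2$. Use the notation of Theorem 4. When all gaps $\lambda_i-\lambda_{i+1}$ with $i<m$ are at least $2\|\gamma\|$, that theorem and Weyl's dimension formula give

$$g(\lambda)=\prod_{\substack{i<j\\ \mu_i=\mu_j}}\frac{\lambda_i-\lambda_j-\gamma_i+\gamma_j+j-i}{j-i}. \tag{8.1}$$

The product has $D-p$ factors.

We also need a bound valid for all shapes. If $w\in C(u)$, then $z=u^Kwt_\eta$ commutes with $t_\mu$, since

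$$zt_\mu=u^Kwut_\eta=u^{K+1}wt_\eta=t_\mu z.$$

So $z\in B_J(\operatorname{sh}z)$. The tableau $z$ arises from $w$ by a fixed number $R$ of row and column insertions. We can recover $w$ from $z$ and the list of rows in which the $R$ new cells appeared. There are at most $m^R$ such lists, and each list determines $\operatorname{sh}z$ from $\lambda$. Weyl's formula therefore gives

$$g(\lambda)\le C\,(1+\lambda_1-\lambda_m)^{D-p}, \tag{8.2}$$

with $C$ depending only on $u$ and $m$.

Put $l_i=\lambda_i+m-i$. Frobenius's formula says

$$f^\lambda=\frac{n!\,\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}.$$

Let $(L_1,\dots,L_m)$ be multinomial with $n+D$ trials and equal probabilities. Setting $\lambda_i=L_i-m+i$, we obtain

$$c_{n,m}(u)=\frac{n!\;m^{n+D}}{(n+D)!}\ \mathbb E\Bigl[\mathbf 1_{L_1>\dots>L_m}\ g(\lambda)\prod_{i<j}(L_i-L_j)\Bigr].$$

The vector $X^{(n)}=(L-\mathbb EL)/\sqrt n$ converges in distribution to a centred Gaussian vector $X$ with covariances $\mathbf 1_{i=j}/m-1/m^2$. Each moment of $X^{(n)}$ is bounded uniformly in $n$, and the coordinates of $X$ are almost surely distinct.

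Divide the quantity inside the expectation by $n^{D-p/2}$. By (8.1), the result converges in distribution to the quantity inside the expectation in (8.3) below. By (8.2), it is bounded by a fixed polynomial in $|X^{(n)}|$, so the expectations converge as well. Since $n!/(n+D)!\sim n^{-D}$, we conclude that $c_{n,m}(u)\sim A\,m^nn^{-p/2}$, where

$$A=m^D\ \mathbb E\Biggl[\mathbf 1_{X_1>\dots>X_m}\prod_{i<j}(X_i-X_j)\prod_{\substack{i<j\\ \mu_i=\mu_j}}\frac{X_i-X_j}{j-i}\Biggr]>0. \tag{8.3}$$

This completes the proof. ∎

For $u=1$ and $m=2$, formula (8.3) gives $A=\sqrt{2/\pi}$. This agrees with the exact value $c_{n,2}(1)=\binom n{\lfloor n/2\rfloor}$ from [SW].

When $p=0$, comparison with the central word $m\cdots21$ gives $A=1$. Thus a uniformly random word in $[m]^n$ commutes with $u$ with probability tending to $1$ if all letters of $[m]$ occur equally often in $u$. Otherwise the probability tends to $0$.

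## References

- **[A]** C. Ahlbach, *Tableau stabilization and rectangular tableaux fixed by promotion powers*, arXiv:1907.00105.
- **[ADOW]** C. Ahlbach, J. David, S. Oh and C. Wu, *Tableau stabilization and lattice paths*, arXiv:2009.02644.
- **[BBO]** P. Biane, P. Bougerol and N. O'Connell, *Littelmann paths and Brownian paths*, Duke Math. J. 130 (2005), 127–167.
- **[Bo]** N. Bourbaki, *Groupes et algèbres de Lie, Chapitres IV–VI*, Hermann, 1968.
- **[BS]** D. Bump and A. Schilling, *Crystal Bases: Representations and Combinatorics*, World Scientific, 2017.
- **[CLS]** C. Ceballos, J.-P. Labbé and C. Stump, *Subword complexes, cluster complexes, and generalized multi-associahedra*, J. Algebraic Combin. 39 (2014), 17–51.
- **[D]** C. Defant, *Short proofs in algebraic and enumerative combinatorics*, arXiv:2605.19979.
- **[K1]** M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993), 839–858.
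- **[K2]** M. Kashiwara, *Crystal bases of modified quantized enveloping algebra*, Duke Math. J. 73 (1994), 383–413.
- **[LS]** A. Lascoux and M.-P. Schützenberger, *Le monoïde plaxique*, in *Noncommutative Structures in Algebra and Geometric Combinatorics*, Quad. Ricerca Sci. 109, CNR, 1981, 129–156.
- **[L1]** P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995), 499–525.
- **[L2]** P. Littelmann, *A plactic algebra for semisimple Lie algebras*, Adv. Math. 124 (1996), 312–331.
- **[L3]** P. Littelmann, *Cones, crystals, and patterns*, Transform. Groups 3 (1998), 145–179.
- **[SW]** B. E. Sagan and A. N. Wilson, *Centralizers in the plactic monoid*, arXiv:2410.20460. Statement numbers are as cited in [SZ].
- **[SZ]** B. E. Sagan and C. Zhao, *Properties of plactic monoid centralizers*, arXiv preprint, December 2025.
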